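# A short proof that the harmonic explorer converges to SLE(4)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schramm and Sheffield proved that the harmonic explorer converges to SLE(4), uniformly over the whole path in the capacity parameterization and with no regularity assumption on the lattice domains. We give a shorter proof. Its main ingredient is a bound on the probability that the explorer reaches a set in terms of a Dirichlet energy, which follows from a computation involving a single step of the path.

## 1. Introduction.

Take a simple polygon drawn on the triangular lattice, and split its boundary into two arcs. Give the vertices of one arc the color 0 and those of the other the color 1. The *harmonic explorer* (HE) starts where the arcs meet and walks through the triangles, keeping color 1 on its right and color 0 on its left. When it faces an uncolored vertex, that vertex copies the first color found by a random walk released from it. Schramm and Sheffield [11] introduced this path and showed that its scaling limit is chordal $\mathrm{SLE}_4$.

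Their proof first obtains convergence of the Loewner driving process, by the method of Lawler, Schramm and Werner [8]. Most of the work lies in passing from there to the paths. This takes two separate estimates, one against backtracking and one against returning from near the endpoint [11, Propositions 6.3 and 6.5]. They rest on upper and lower bounds for excursion measures in rough domains. The proofs use Green's function estimates, the discrete Harnack principle, a boundary hitting lemma from [8] and the fatness of quasidisks.

Kemppainen and Smirnov [4] later showed that the passage to paths follows, for general models, from a bound on unforced crossings. For the HE they obtain that bound from the excursion argument of [11]; see [4, Section 4.4]. The same revisit estimate underlies the convergence rates of [5], and the framework of [4] is applied to the massive explorer in [9]. Sheffield and Sun [12] avoid crossing bounds, but need information about the reversed path, which the HE does not directly provide.

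We replace both estimates by one inequality, Proposition 6.1. Let $f$ be a function on the uncolored vertices that vanishes next to one of the two colors. Then

$$\mathbf P\big[\text{the HE ever colors a vertex where } f=1\big]\le 900\sum_{\{x,y\}}(f(x)-f(y))^2,$$

where the sum is over the edges joining uncolored vertices. The proof is finite and uses no estimates for random walk beyond one step. We have not found this inequality in the literature.

We also shorten the first half of the argument. Aldous's criterion gives tightness of the driving process directly from the martingale observable, so neither a Skorokhod embedding nor tightness of the paths is needed.

Several ideas are borrowed. The observable comes from [11], as does the plan of stopping at an exposed tip and using a cut point of the limit to exclude backtracking. Our process $I_n$ in Section 6.1 is a modification of their excursion martingale, and they too bound an excursion mass by an energy [11, Lemma 6.6]. Identifying the driving process by an expansion at infinity and Lévy's theorem follows [13] and [3]. No result of these papers, or of [4] or [8], is assumed. Apart from textbook material, we use only the fact that $\mathrm{SLE}_4$ is a simple transient path [10].

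## 2. Loewner evolution and some classical estimates.

This section collects the outside facts that we need. Write $\mathbb H$ for the upper half plane and $\mathbb U$ for the unit disc. The letters $C$ and $c\le 1$ denote positive absolute constants.

Let $\zeta$ be a simple path in $\mathbb H\cup\{0\}$ with $\zeta(0)=0$. It is *parameterized by capacity* if there are conformal maps $g_t:\mathbb H\setminus\zeta[0,t]\to\mathbb H$ with $g_t(z)=z+2t/z+O(|z|^{-2})$ at infinity. Its *driving function* $W_t=g_t(\zeta(t))$ is then continuous, and

$$\partial_tg_t(z)=\frac2{g_t(z)-W_t},\qquad g_0(z)=z,\qquad \zeta(t)=\lim_{y\downarrow0}g_t^{-1}(W_t+iy).\tag{2.1}$$

The solution started from $z\in\overline{\mathbb H}$ exists on $[0,t]$, without meeting $W$, exactly when $z\notin\zeta[0,t]$. Moreover,

$$\operatorname{Im}\zeta(t)\le2\sqrt t,\qquad |\operatorname{Re}\zeta(t)|\le\max_{s\le t}|W_s|.\tag{2.2}$$

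See [6, Chapter 4]. If $B$ is a standard Brownian motion, then $2B$ is a.s. the driving function of such a simple path, and this path tends to infinity [10]. It is the $\mathrm{SLE}_4$ path, and we denote it by $\tilde\gamma$.

Let $\Omega$ be a bounded simply connected domain. We use two familiar weak forms of Beurling's estimate; see [6, Chapter 3] and [7, Chapter 6] for background.

**(B1)** Suppose that $\operatorname{dist}(x,\partial\Omega)\le d$ and $M>1$. A Brownian motion started on either side of the annulus $\{d<|z-x|<Md\}$ crosses it before leaving $\Omega$ with probability at most $CM^{-c}$. If $d\ge1$, the same holds for linearly interpolated simple random walk on the triangular lattice.

**(B2)** If $\psi:\Omega\to\mathbb U$ is conformal and onto, $\psi(x)=0$ and $r=\operatorname{dist}(x,\partial\Omega)$, then every path $\alpha\subset\Omega$ satisfies $\operatorname{diam}\psi(\alpha)\le C(\operatorname{diam}\alpha/r)^c$.

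We recall why these hold. For (B1), in each dyadic subannulus the process has a chance bounded below of making a loop around $x$, and such a loop cannot lie in $\Omega$. For (B2), we may assume that $d=\operatorname{diam}\alpha$ is much smaller than $r$. If $\operatorname{dist}(\alpha,\partial\Omega)\ge\sqrt{dr}$, use Cauchy's estimate. Otherwise join $\alpha$ to $\partial\Omega$ by a shortest segment. The probability that Brownian motion from $x$ hits the resulting set before leaving $\Omega$ is bounded above by (B1). By conformal invariance, it is at least a constant times the diameter of the image of that set.

Finally, we use Aldous's criterion ([1]; see also [2, Theorem 16.10]).

**(A)** Continuous real processes $X^k$ are tight for locally uniform convergence if the following holds for each $T$. The variables $\max_{t\le T}|X^k_t|$ are tight, and $X^k_{\sigma_k+\delta_k}-X^k_{\sigma_k}\to0$ in probability whenever $\sigma_k\le T$ are stopping times of $X^k$ and $\delta_k\to0$ are positive constants.

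## 3. The model and the theorem.

### 3.1. Definition of the explorer.

Let $D$ be a domain bounded by a simple closed path of edges of the unit triangular lattice, and let $V$ be the set of vertices in $\overline D$. Let $a$ and $b$ be the midpoints of two distinct boundary edges. The vertices on the positively oriented arc $A_+$ from $a$ to $b$ have color 1, and those on the other arc $A_-$ have color 0. Interior vertices are initially uncolored.

After $n$ steps, let $U_n$ be the set of uncolored vertices. Let $h_n(x)$ be the probability that the first colored vertex visited by a simple random walk from $x$ has color 1. The path, which starts at $a$, now stands at the midpoint of an edge whose ends have different colors. Let $T_{n+1}$ be the triangle ahead of it, and $v_{n+1}$ the third vertex of that triangle.

In step $n+1$, if $v_{n+1}\in U_n$, it receives color 1 with probability $h_n(v_{n+1})$ and color 0 otherwise. The path then moves to the center of $T_{n+1}$, and on to the midpoint of the other two-colored edge of $T_{n+1}$.

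A colored triangle has zero or two two-colored edges, so no triangle is entered twice. Hence we obtain a simple path $\gamma$, which reaches $b$ after some number $N$ of steps. Let $\mathcal G_n$ be the $\sigma$-field generated by the first $n$ steps. All discrete processes are frozen after step $N$.

**Lemma 3.1** (as in [11]). *For each $x\in V$, the process $h_n(x)$ is a martingale.*

*Proof.* Nothing changes in step $n+1$ unless $v=v_{n+1}$ is uncolored. If $v$ receives the color $\xi$, then $h_{n+1}=h_n+(\xi-h_n(v))\chi$, where $\chi(x)$ is the probability that a walk from $x$ hits $v$ before any previously colored vertex. The conditional mean of $\xi$ is $h_n(v)$. ∎

### 3.2. Statement of the theorem.

Let $\phi:D\to\mathbb H$ be conformal and onto, with $\phi(a)=0$ and $\phi(b)=\infty$, and put

$$\rho=\operatorname{dist}(\phi^{-1}(i),\partial D).$$

Parameterize $\gamma$ so that $\gamma^\phi=\phi\circ\gamma$ is parameterized by capacity. The time interval is all of $[0,\infty)$. Indeed, $\phi$ has a simple pole at $b$ by reflection, and $\gamma$ arrives there perpendicularly, so $\operatorname{Im}\gamma^\phi$ is unbounded and (2.2) applies.

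Let $\Psi(z)=(z-i)/(z+i)$ and $d_*(z,w)=|\Psi(z)-\Psi(w)|$.

**Theorem 3.2** (Schramm and Sheffield [11, Theorem 3.3]). *For each $\varepsilon>0$ there is an $R$, depending only on $\varepsilon$, such that whenever $\rho>R$ the paths $\gamma^\phi$ and $\tilde\gamma$ admit a coupling with*

$$\mathbf P\Big[\sup_{t>0}d_*\big(\gamma^\phi(t),\tilde\gamma(t)\big)>\varepsilon\Big]<\varepsilon.$$

### 3.3. Colors in continuous time.

From now on $g_t$ and $W_t$ belong to $\gamma^\phi$, and $\mathcal F_t$ is generated by $W|_{[0,t]}$, or equivalently by $\gamma|_{[0,t]}$. Let $n(t)$ be the number of triangle centers that $\gamma$ visits strictly before time $t$. The *colors at time $t$* are those after $n(t)$ steps.

The first $n$ steps determine $\gamma$ up to the center of $T_{n+1}$. So if $\sigma$ is a finite stopping time of $(\mathcal F_t)$, then $n(\sigma)$ is a stopping time of $(\mathcal G_n)$ and $\mathcal F_\sigma\subset\mathcal G_{n(\sigma)}$. For finite stopping times $\sigma\le\sigma'$, Lemma 3.1 therefore gives

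$$\mathbf E\big[h_{n(\sigma')}(x)-h_{n(\sigma)}(x)\,\big|\,\mathcal F_\sigma\big]=0.\tag{3.1}$$

The points $\gamma(t)$ and $b$ divide the boundary of $D_t=D\setminus\gamma[0,t]$ into two arcs of prime ends. *Side 1* consists of $A_+$ and the right bank of the slit, and *side 0* consists of $A_-$ and the left bank. The map $g_t\circ\phi-W_t$ takes them to $(0,\infty)$ and $(-\infty,0)$.

**Remark 3.3.** Call an edge *intact* at time $t$ if its midpoint lies in $D_t$. Such an edge lies in $D_t$, except for any endpoint on $\partial D$. Every edge at an uncolored vertex is intact.

A vertex that has color $j$ at time $t$ either lies on side $j$ or is joined to side $j$ by a segment in $D_t$ of length less than 1. For a vertex colored in step $n$, take the segment to the center of $T_n$.

## 4. Convergence of the driving process.

Put $Y_t=W_t^2-4t$. For $L>0$, let

$$\tau=\tau_L=\inf\Big\{t:\ t+\max_{s\le t}|W_s|\ge L\Big\}.$$

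**Proposition 4.1.** *Fix $L$. For all stopping times $\sigma\le\sigma'\le\tau$,*

$$\mathbf E[W_{\sigma'}-W_\sigma\mid\mathcal F_\sigma]=o(1),\qquad \mathbf E[Y_{\sigma'}-Y_\sigma\mid\mathcal F_\sigma]=o(1)$$

*as $\rho\to\infty$. The errors are bounded by deterministic quantities depending only on $L$ and $\rho$.*

The two processes will appear as coefficients in the expansion of the martingale $h_{n(t)}$ at infinity. To expand it, we first compare it with a continuous harmonic function.

**Lemma 4.2.** *If $x\in V\cap D_t$ and $r=\operatorname{dist}(x,\partial D_t)$, then*

$$h_{n(t)}(x)=1-\tfrac1\pi\arg\big(g_t(\phi(x))-W_t\big)+o(1)\qquad\text{as } r\to\infty,$$

*uniformly in all the other data.*

*Proof.* The main term on the right is the probability that a Brownian motion $Z$ from $x$ leaves $D_t$ through side 1. Let $S$ be the interpolated random walk from $x$, run at the matching speed.

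Fix a small $\beta>0$, and take $r>1/\beta$ large. By Donsker's theorem, we can couple $S$ and $Z$ so that, with probability at least $1-\beta$, we have $|S-Z|\le\beta r$ until $Z$ leaves $B(x,r/\beta)$.

Let $\sigma$ be the first time that $Z$ is within $2\beta r$ of $\partial D_t$. Let $\sigma'$ be the first time that $S$ is at a vertex within $4\beta r$ of $\partial D_t$. Apply (B1) and the strong Markov property to each process separately. With probability $1-O(\beta^{c/2})$, the coupling succeeds and:

- $Z$ leaves $D_t$ before leaving $B(x,r/\beta)$;
- after time $\sigma$, $Z$ leaves $D_t$ before moving a distance $\sqrt\beta\,r$;
- after time $\sigma'$, $S$ leaves $D_t$ before moving a distance $\sqrt\beta\,r$.

On this event $\sigma'\le\sigma$, and the segment $[Z_\sigma,S_\sigma]$ lies in $D_t$. Up to time $\sigma$ the walk stays more than distance 1 from $\partial D_t$, so it meets no colored vertex.

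Let $j$ be the first color that the walk finds. Start at the exit point of $Z$, follow $Z$ back to $Z_\sigma$, cross to $S_\sigma$, follow $S$ to its first colored vertex, and continue to side $j$ as in Remark 3.3. This is a path in $D_t$ of diameter $O(\sqrt\beta\,r)$.

Map $D_t$ onto $\mathbb U$ with $x\mapsto0$. By (B2), the image of this path has diameter $O(\beta^{c/2})$. If $Z$ does not leave through side $j$, the image of its exit point must therefore lie within $O(\beta^{c/2})$ of one of the two points separating the sides. That image is uniform on $\partial\mathbb U$. Thus the side found by $Z$ and the color found by $S$ agree with probability $1-O(\beta^{c/2})$. ∎

*Proof of Proposition 4.1.* For $t\le\tau$ and large $|z|$, equation (2.1) gives $g_t(z)=z+2t/z+O_L(|z|^{-2})$. Hence

$$\log(g_t(z)-W_t)=\log z-\frac{W_t}z-\frac{Y_t}{2z^2}+O_L(|z|^{-3}).\tag{4.1}$$

Fix such a $z$ with $\operatorname{Im}z>2\sqrt L+1$, and let $x$ be a vertex nearest to $\phi^{-1}(z)$. By (2.2), the disc $B(z,1)$ misses $\gamma^\phi[0,\tau]$. By Koebe's theorems, for $0<d\le1$ the set $\phi^{-1}(B(z,d))$ contains the disc of radius $c(z)d\rho$ about $\phi^{-1}(z)$, where $c(z)>0$ depends only on $z$. So as $\rho\to\infty$ we have, uniformly, $\phi(x)\to z$ and $\operatorname{dist}(x,\partial D_\tau)\to\infty$.

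Combine (3.1), Lemma 4.2 and the imaginary part of (4.1) at $\phi(x)$. This gives

$$\operatorname{Im}(z^{-1})\,\mathbf E[W_{\sigma'}-W_\sigma\mid\mathcal F_\sigma]+\tfrac12\operatorname{Im}(z^{-2})\,\mathbf E[Y_{\sigma'}-Y_\sigma\mid\mathcal F_\sigma]=O_L(|z|^{-3})+o(1).$$

Taking $z=iy$ shows that the first expectation is $O_L(y^{-2})+o(1)$. Since $y$ can be arbitrarily large, it is $o(1)$. Taking $z=ye^{i\pi/4}$ then shows that the second is $O_L(y^{-1})+o(1)$, and so it too is $o(1)$. ∎

**Corollary 4.3.** *As $\rho\to\infty$, the process $W$ converges in law to $2B$, locally uniformly.*

*Proof.* Since $|W_\sigma|\le L$, the proposition yields

$$\mathbf E\big[(W_{\sigma'}-W_\sigma)^2\big]=4\,\mathbf E[\sigma'-\sigma]+o(1),\qquad\sigma\le\sigma'\le\tau.\tag{4.2}$$

For $T<L$, take $\sigma=0$ and $\sigma'=T\wedge\inf\{t:|W_t|=L-T\}\le\tau$. We get

$$\mathbf P[\tau\le T]\le\mathbf P\Big[\max_{t\le T}|W_t|\ge L-T\Big]\le\frac{4T}{(L-T)^2}+o(1).$$

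This gives the first condition of (A). The second follows by applying (4.2) to $\sigma_k\wedge\tau$ and $(\sigma_k+\delta_k)\wedge\tau$, and then taking $L$ large. So $W$ is tight along any sequence with $\rho\to\infty$.

The function $t+\max_{s\le t}|W_s|$ increases at rate at least 1, so $\tau$ depends continuously on $W$. Thus $W_{t\wedge\tau}$ and $Y_{t\wedge\tau}$ are bounded continuous functionals of $W$. For $s<t$, test their increments against bounded continuous functions of $W|_{[0,s]}$, and use the proposition with $s\wedge\tau$ and $t\wedge\tau$. It follows that both are martingales under every subsequential limit law.

As $L$ is arbitrary, $W_t$ and $W_t^2-4t$ are continuous local martingales under that law. Lévy's theorem identifies it as the law of $2B$. ∎

## 5. What the driving process says about the path.

We now move to the disc. Let $\Phi=\Psi\circ\phi$, which extends to a homeomorphism $\overline D\to\overline{\mathbb U}$. Put $\eta=\Phi\circ\gamma$ and $\tilde\eta=\Psi\circ\tilde\gamma$, and give both the value 1 at time $\infty$. Both are continuous and injective on $[0,\infty]$.

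An *exit* for $\eta$ at time $u<\infty$ is a path from $\eta(u)$ to 1 that lies in $\mathbb U\setminus\eta[0,u]$, apart from its endpoints.

Fix any sequence $(D_k,\phi_k)$ with $\rho_k\to\infty$, and let $\eta_k$ be the corresponding paths in the disc. By Corollary 4.3 and Skorokhod's representation theorem, we may assume that their driving functions $W^k$ converge a.s., locally uniformly, to the driving function $\tilde W$ of $\tilde\gamma$. A driving function determines its path, so this couples each $\eta_k$ with $\tilde\eta$. Write $g^k_t$ and $\tilde g_t$ for the Loewner maps.

**Lemma 5.1.** *Let $0<s<t<\infty$ and $\beta>0$. Almost surely, for all large $k$:*

1. *$\eta_k[0,t]$ lies within distance $\beta$ of $\tilde\eta[0,t]$;*
2. *at some time $u\in[s,t]$, the path $\eta_k$ has an exit lying within distance $\beta$ of $\tilde\eta[t,\infty]$.*

*Moreover, there are points $z_k\in\mathbb U$, determined by $\eta_k|_{[0,s]}$, that converge in probability to $\tilde\eta(s)$.*

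*Proof.* Let $z\in\overline{\mathbb H}\setminus\tilde\gamma[0,t]$. Solutions of (2.1) depend continuously on the starting point and the driving function. Hence a fixed neighborhood of $z$ misses $\Psi^{-1}(\eta_k[0,t])$ for all large $k$, and $g^k_t(z)\to\tilde g_t(z)$. The sets $\Psi^{-1}(\eta_k[0,t])$ are uniformly bounded by (2.2), so compactness gives (1).

Next we show that $\operatorname{dist}(\tilde\eta(t),\eta_k[0,t])\to0$. If not, then for infinitely many $k$ the function $\operatorname{Im}g^k_t$ is positive and harmonic on a fixed disc $B(\tilde\gamma(t),2d)$. Harnack's inequality passes to the limit and gives

$$\operatorname{Im}\tilde g_t(z)\le9\operatorname{Im}\tilde g_t(z'),\qquad z,z'\in B(\tilde\gamma(t),d)\setminus\tilde\gamma[0,t].$$

For fixed $z$, this fails when $z'=\tilde g_t^{-1}(\tilde W_t+iy)$ and $y$ is small.

Now follow $\tilde\eta$ backward from 1 to $\tilde\eta(t)$, and continue straight to a nearest point of $\eta_k[0,t]$. Stop on first meeting $\eta_k[0,t]$, say at $\eta_k(u)$. For large $k$, the reversed route is an exit at time $u$, and it lies within $o(1)$ of $\tilde\eta[t,\infty]$. That set is at positive distance from $\tilde\eta[0,s]$, so (1) at time $s$ forces $u>s$. This proves (2).

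Finally, solving (2.1) backward shows that for fixed $y>0$ the point $g_s^{-1}(W_s+iy)$ is a continuous function of $W|_{[0,s]}$. We may therefore take $z_k=\Psi\big((g^k_s)^{-1}(W^k_s+iy_k)\big)$, with constants $y_k$ tending to 0 slowly enough. ∎

## 6. Uniform convergence.

Lemma 5.1 still allows $\eta_k$ to run back and forth along $\tilde\eta$, or to return from near 1. For general paths both can happen; examples are given in [11, Section 6]. We exclude them by showing that once the HE has an exit, it is unlikely to cross an annulus of large modulus that the exit avoids.

### 6.1. An energy bound for hitting probabilities.

For $f:U_m\to\mathbb R$, let $\mathcal E_m(f)=\sum(f(x)-f(y))^2$, where the sum is over unoriented edges with both ends in $U_m$.

**Proposition 6.1.** *Condition on the first $m$ steps, and fix $j\in\{0,1\}$. Suppose that $f:U_m\to\mathbb R$ vanishes at every vertex with a neighbor of color $j$, and let $K=\{x\in U_m:f(x)=1\}$. Then*

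$$\mathbf P[\text{some vertex of } K \text{ is ever colored}\mid\mathcal G_m]\le900\,\mathcal E_m(f).$$

The idea is to ground $K$ and follow the current that flows into it from the vertices of color 1. When the explorer reaches $K$, a single edge carries a unit of current, so no geometric lower bound is needed. The current is not a martingale, but its drift is at most a constant times its variance, and a concave function of it is a supermartingale.

*Proof.* By symmetry, assume $j=1$. Let $\nu$ be the least $n\ge m$ such that $n=N$ or $v_{n+1}\in K$. We must bound the probability that $\nu<N$.

For $m\le n\le\nu$, let $\hat h_n(x)$ be the probability that a walk from $x$ hits a vertex of color 1 before it hits $K$ or a vertex of color 0, the colors being those after $n$ steps. Define

$$I_n=\sum_{x\in K}\ \sum_{y\sim x}\hat h_n(y).$$

The vertex $v_{n+1}$ always has a neighbor of each color. Therefore

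$$I_\nu\ge1\quad\text{on }\{\nu<N\}.\tag{6.1}$$

*The initial current.* We use the standard Caccioppoli computation. Let $w=1+\hat h_m$, and write arguments as subscripts. The function $w$ takes values in $[1,2]$, equals 1 on $K$, and is harmonic on $U_m\setminus K$. Hence

$$I_m=\sum_{x\in U_m}f_x^2\,w_x\sum_{y\sim x}(w_y-w_x).$$

If $f_x\ne0$ and $y\sim x$ is colored, then $y$ has color 0, so $w_y-w_x\le0$. Discard these terms and group the rest by edges of $U_m$:

$$I_m\le\sum_{\{x,y\}}(f_x^2w_x-f_y^2w_y)(w_y-w_x)=\sum_{\{x,y\}}\Big[w_xw_y(f_x-f_y)^2-(f_xw_x-f_yw_y)^2\Big]\le4\,\mathcal E_m(f).\tag{6.2}$$

*One step.* Let $m\le n<\nu$. If $v=v_{n+1}$ is already colored, then $I_{n+1}=I_n$. Otherwise let $\xi$ be the color it receives, and put $p=h_n(v)$ and $q=\hat h_n(v)$. Since $v\notin K$ and $v$ has a neighbor of each color,

$$q\ge\tfrac16,\qquad1-p\ge\tfrac16.\tag{6.3}$$

Let $\chi(y)$ be the probability that a walk from $y$ hits $v$ before it hits $K$ or a previously colored vertex. Then $\hat h_{n+1}=\hat h_n+(\xi-q)\chi$, so

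$$I_{n+1}-I_n=(\xi-q)J,\qquad\text{where } J=\sum_{x\in K}\sum_{y\sim x}\chi(y).$$

By path reversal, $J/6$ is the probability that a walk from $v$ hits $K$ before it hits a colored vertex or returns to $v$. Let $H$ be the probability that it hits $K$ before a colored vertex, with returns allowed. Its first step lands on a colored vertex with probability at least $1/3$. So $H\le J/6+\frac23H$, that is, $H\le J/2$. A walk that is counted by $p$ but not by $q$ hits $K$ first, and therefore

$$p-q\le J/2.\tag{6.4}$$

For $x\ge0$ we have $e^{-x}\ge1-x$ and $e^x\ge1+x+x^2/2$. With $\lambda=216$, the bounds (6.3) and (6.4) give

$$\begin{aligned}\mathbf E\big[e^{-\lambda(I_{n+1}-I_n)}\mid\mathcal G_n\big]&=p\,e^{-\lambda(1-q)J}+(1-p)\,e^{\lambda qJ}\\&\ge1-\lambda(p-q)J+\tfrac12(1-p)q^2\lambda^2J^2\\&\ge1-\frac{\lambda J^2}2+\frac{\lambda^2J^2}{432}=1.\end{aligned}$$

Thus $1-e^{-\lambda I_{n\wedge\nu}}$, $n\ge m$, is a nonnegative supermartingale. By optional stopping, (6.1) and (6.2),

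$$(1-e^{-\lambda})\,\mathbf P[\nu<N\mid\mathcal G_m]\le\lambda I_m\le864\,\mathcal E_m(f).\qquad∎$$

### 6.2. Unnecessary crossings are unlikely.

The next statement is a qualitative relative of the unforced crossing bound in [4].

**Proposition 6.2.** *For each $\varepsilon>0$ there is a $\delta\in(0,\varepsilon/4)$ such that the following holds whenever $\rho$ is large enough. Let $s\ge0$, and let $z\in\overline{\mathbb U}$ be $\mathcal F_s$-measurable. Let $A$ and $A'$ be the sets $B(z,\delta)$ and $\mathbb C\setminus B(z,\varepsilon)$, in either order. Then*

$$\mathbf P\big[\text{at some time } u\ge s,\ \eta \text{ has an exit contained in } A,\text{ and }\eta[u,\infty]\cap A'\ne\varnothing\big]\le\varepsilon.$$

*Proof.* For small $\delta$, smoothing a truncated logarithm gives a smooth $F_0:\mathbb C\to[0,1]$ that equals 1 on $B(0,2\delta)$, vanishes outside $B(0,\varepsilon/2)$, and satisfies $\int|\nabla F_0|^2\le C/\log(\varepsilon/\delta)$. Let $F$ be $F_0(\cdot-z)$ or $1-F_0(\cdot-z)$, chosen so that $F=0$ within distance $\delta$ of $A$ and $F=1$ within distance $\delta$ of $A'$. Put $f=F\circ\Phi$ on $V$.

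By (B2), paths of length at most 3 in $D$ have $\Phi$-images of diameter $O(\rho^{-c})$. We take $\rho$ so large that this bound is less than $\delta$.

*The energy of $f$.* For an interior vertex $x$, let $B_x=B(x,1/2)$. These discs are disjoint, and their closures cover every edge between interior vertices. Since $B(x,\sqrt3/2)\subset D$, Koebe's distortion theorem gives $\sup_{B_x}|\Phi'|^2\le C\operatorname{area}\Phi(B_x)$. So for every $m$,

$$\mathcal E_m(f)\le C\sum_x\operatorname{area}\Phi(B_x)\,\sup_{\Phi(B_x)}|\nabla F|^2\le C\int|\nabla F_0|^2+o(1).$$

The last step uses the uniform continuity of $\nabla F_0$, and is uniform in $z$. Choose $\delta$ small, and then $\rho$ large, so that $900\,\mathcal E_m(f)\le\varepsilon$ always.

*Applying Proposition 6.1.* Call a step $m\ge n(s)$ *good* if no connected component of $\{x\in U_m:f(x)\ne0\}$ has neighbors of both colors. Let $m$ be the first good step, if there is one. This is a stopping time.

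On $U_m$, write $f=f'+f''$, where $f'$ is the part of $f$ on the components with no neighbor of color 1. Then $f''$ lives on components with no neighbor of color 0. Distinct components are not adjacent, so $\mathcal E_m(f')+\mathcal E_m(f'')=\mathcal E_m(f)$. Applying Proposition 6.1 to both parts gives

$$\mathbf P\big[m\text{ exists, and some } x\in U_m\text{ with } f(x)=1\text{ is later colored}\big]\le\varepsilon.\tag{6.5}$$

*Comparing the events.* Suppose that $\eta$ has an exit in $A$ at time $u\ge s$, and that $\eta(u')\in A'$ for some $u'\ge u$. We show that the event in (6.5) occurs.

At time $u$, no path of intact edges with uncolored inner vertices can join the two colors while having $f\ne0$ at an end of each of its edges. Indeed, Remark 3.3 would extend such a path to one in $D_u$ from side 0 to side 1. Its $\Phi$-image would have to meet the exit. But each point of that image is at distance less than $\delta$ from a point where $F\ne0$, so the image misses $A$.

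It follows that $n(u)$ is good, and so $m\le n(u)$.

Now consider the last edge that $\gamma$ meets up to time $u'$. (Here $u'<\infty$, because $1\in A$.) From that edge until time $u'$, the path stays in one triangle, whose image lies within distance $\delta$ of $A'$. Hence $f=1$ at both ends of the edge. Since $\eta(u)\in A$, the edge is crossed after time $u$, so it is intact at time $u$.

The two ends of this edge eventually have different colors. By the observation above, they cannot both be colored at time $u$. One of them therefore belongs to $U_{n(u)}\subset U_m$ and is colored later. ∎

### 6.3. No returns, and conclusion.

We return to the coupling of Section 5. The two orders of $A$ and $A'$ in Proposition 6.2 give the two parts of the next statement.

**Proposition 6.3.** *As $k\to\infty$, the following quantities tend to 0 in probability:*

1. $d_k:=\sup_{u\ge0}\operatorname{dist}\big(\eta_k(u),\tilde\eta[0,\infty]\big)$;
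2. $\sup_{u\ge t}\operatorname{dist}\big(\eta_k(u),\tilde\eta[s,\infty]\big)$, *for any fixed $0<s<t<\infty$.*

*Proof.* Fix $\varepsilon>0$, and take $\delta$ from Proposition 6.2.

(1) Choose $T$ so that $\tilde\eta[T,\infty]\subset B(1,\delta/2)$ with probability at least $1-\varepsilon$. On this event, for large $k$, Lemma 5.1(2) provides an exit in $B(1,\delta)$ at some time $u\le T$. Apply Proposition 6.2 with $s=0$, $z=1$ and $A=B(1,\delta)$. It shows that $\eta_k[T,\infty]\subset B(1,\varepsilon)$ with probability at least $1-2\varepsilon-o(1)$. Lemma 5.1(1) takes care of $\eta_k[0,T]$, and $\varepsilon$ is arbitrary.

(2) Let $E$ be the event that $\operatorname{dist}(\tilde\eta(s),\tilde\eta[t,\infty])>2\varepsilon$. Since $\tilde\eta$ is simple, $\mathbf P[E]\to1$ as $\varepsilon\to0$. Take the points $z_k$ from Lemma 5.1. On $E$, apart from an event of probability $o(1)$, we have $|z_k-\tilde\eta(s)|<\delta/2$, and at some time in $[s,t]$ there is an exit avoiding $B(z_k,\varepsilon)$.

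Apply Proposition 6.2 with $A'=B(z_k,\delta)$. With probability at least $\mathbf P[E]-\varepsilon-o(1)$,

$$\eta_k[t,\infty]\cap B(\tilde\eta(s),\delta/2)=\varnothing.\tag{6.6}$$

Remove $B(\tilde\eta(s),\delta/4)$ from $\tilde\eta[0,s]$ and from $\tilde\eta[s,\infty]$. This leaves disjoint compact sets $P$ and $Q$, respectively, which do not depend on $k$. By (1), with probability tending to 1, $d_k$ is less than both $\delta/4$ and $\frac12\operatorname{dist}(P,Q)$.

If (6.6) also holds, then each point of $\eta_k[t,\infty]$ is within $d_k$ of exactly one of $P$ and $Q$. The set $\eta_k[t,\infty]$ is connected and contains the point $1\in Q$. So all of it is within $d_k<\varepsilon$ of $Q\subset\tilde\eta[s,\infty]$. Letting $\varepsilon\to0$ proves (2). ∎

*Proof of Theorem 3.2.* Pass to a subsequence along which both limits in Proposition 6.3 hold a.s., for all rational $0<s<t$. Suppose that, along a further subsequence, $u_k\to u\in[0,\infty]$ and $\eta_k(u_k)\to z$.

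By Proposition 6.3(1), $z=\tilde\eta(u')$ for some $u'\in[0,\infty]$, and $u'$ is unique because $\tilde\eta$ is injective. By Lemma 5.1(1), $u'\le t$ for every rational $t>u$. By Proposition 6.3(2), $u'\ge s$ for every positive rational $s<u$. Hence $z=\tilde\eta(u)$.

Since $[0,\infty]$ and $\overline{\mathbb U}$ are compact and $\tilde\eta$ is continuous, this shows that a.s.

$$\sup_{0\le u\le\infty}|\eta_k(u)-\tilde\eta(u)|\to0.$$

So every sequence of marked domains with $\rho\to\infty$ has a subsequence along which the uniform $d_*$-distance tends to 0 a.s. in some coupling. If the theorem failed for some $\varepsilon$, a sequence of counterexamples with $\rho\to\infty$ would contradict this. ∎
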